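\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hx}{\mathcal{H}_{\xi}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\pure}{\mathrm{pure}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
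\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Integral generators and purity]{Integral generators and purity for the cohomology of moduli spaces of irregular parabolic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that tautological classes generate the pure cohomology of the moduli space of stable irregular $\xi$-parabolic Higgs bundles for every polar part $\xi$, all weights, and every rank and degree. For primitive numerical data this holds over the integers. Lee and Lee obtained the rational statement for generic $\xi$ and coprime rank and degree, and conjectured that the whole cohomology is then pure. We prove their conjecture for full flags in every genus, and for every flag type in genus zero. In these cases the integral cohomology ring is torsion-free and generated by tautological classes.
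\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many moduli spaces attached to a curve have a cohomology ring generated by the characteristic classes of a universal family. This is due to Atiyah--Bott \cite{AB} for vector bundles, to Biswas--Raghavendra \cite{BR} for parabolic bundles, and to Hausel--Thaddeus \cite{HT} (in rank two) and Markman \cite{Ma1} for Higgs bundles. Markman also found integral generators \cite{Ma2}. His rational theorem has recently been extended to non-primitive classes, in terms of BPS cohomology, by Davison--Hennecart--Kinjo--Schiffmann--Vasserot \cite{DHKSV}.

Motivated by the wild $P=W$ conjecture, Lee and Lee \cite{LL} considered Higgs fields with a prescribed polar part $\xi$ of arbitrary order. Using the spectral correspondence of \cite{DDP}, they proved that tautological classes generate the \emph{pure part} of the rational cohomology \cite[Theorem 3.6]{LL}. They assume that $\xi$ is generic, that rank and degree are coprime, and that the stability condition is generic. For simple poles and full flags they showed that the pure part is everything, and they conjectured purity for poles of higher order and generic $\xi$ \cite[Conjecture 3.13]{LL}. The difficulty is that scaling the Higgs field sends $\xi$ to $0$, where the Hitchin map is no longer proper in general.

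In this paper we remove the three assumptions from their theorem, pass to integral coefficients, and prove the conjecture in two families of cases.

\subsection{Main results}
Let $C$ be a smooth connected complex projective curve of genus $g\geq0$, let $D=\sum n_p\,p$ be a nonzero effective divisor, and put $M=K_C(D)$. Fix a rank $r$, a degree $d$, and rational weights $1>\alpha_1>\dots>\alpha_l\geq0$. For each $i$ fix a point $p_i$ of $D$ and a multiplicity $m_i\geq1$, with $\sum_{p_i=p}m_i=r$ for every point $p$ of $D$. Write $n_i=n_{p_i}$ and $D_i=n_ip_i$. The space of polar parts is
\[
\cN=\Big\{\xi=(\xi_1,\dots,\xi_l)\ :\ \xi_i\in H^0(M|_{D_i}),\ \sum m_i\res\xi_i=0\Big\}.
\]
A \emph{$\xi$-parabolic Higgs bundle} is a vector bundle $E$ of rank $r$ and degree $d$, with a Higgs field $\Phi:E\to E\otimes M$ and a $\Phi$-invariant filtration $E_D^\bullet$ of $E_D=E|_D$. We require that $E_D^i/E_D^{i-1}$ be a free $\cO_{D_i}$-module of rank $m_i$ on which $\Phi$ acts by $\xi_i$. For $D=np$ these are the objects studied in \cite{LL}. Let $P:\cH\to\cN$ be the moduli space of stable objects, with fibres $\Hx$.

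The numerical data are \emph{primitive} if $\gcd(d,m_1,\dots,m_l)=1$. There is then a universal bundle $\cE$ on $\Hx\times C$. The successive quotients of the universal flag, restricted to the points $p_i$, are bundles $Q^i$ on $\Hx$. The \emph{tautological classes} are
\begin{equation}\label{eq:taut}
\text{the K\"unneth components of } c_j(\cE),\qquad c_j(Q^i),\qquad c_j(R\mathrm{pr}_*\cE),
\end{equation}
where $\mathrm{pr}$ is the projection along $C$. Over $\Q$ the last family is redundant, by Grothendieck--Riemann--Roch. For a commutative ring $R$, we denote by $H^*_\pure(\Hx,R)$ the subring of classes that extend to a smooth compactification.

\begin{theorem}[Theorem \ref{thm:gen}]\label{intro:gen}
Let $\xi\in\cN$ and the weights be arbitrary.
\begin{enumerate}
\item If the numerical data are primitive, the tautological classes generate the $R$-algebra $H^*_\pure(\Hx,R)$ for every $R$.
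\item For arbitrary numerical data, the normalized tautological classes of \S\ref{sec:gen} generate $H^*_\pure(\Hx,\Q)$.
\end{enumerate}
In particular, $\Hx$ is irreducible whenever it is nonempty.
\end{theorem}

The proof rests on Markman's formula for the diagonal. When $\xi$ is not generic, the surface of \cite{DDP} is not available, so we compactify $\Hx$ by pencils of parabolic bundles on the curve itself. The pencils are modelled on the parabolic $\phi$-connections of Inaba--Iwasaki--Saito \cite{IIS}. The idea of feeding a module-theoretic compactification into the diagonal argument appears in the work of McGerty--Nevins on quiver varieties \cite{MN}.

Call $\xi$ \emph{generic} if, at each pole of order at least two, the $\xi_i$ have distinct leading coefficients. Nothing is required at simple poles. Let $\cN^\circ\subset\cN$ be the set of generic polar parts. We also use the usual genericity of the weights, which we call being \emph{off the walls} (Definition \ref{def:walls}).

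\begin{theorem}[Theorem \ref{thm:bundle}]\label{intro:bundle}
If the weights are off the walls, then $P$ is a locally trivial $C^\infty$ fibration over $\cN^\circ$, for every flag type.
\end{theorem}

This is a Dolbeault counterpart of Boalch's theorem that wild character varieties form a local system under admissible deformations \cite{Bo}, and it allows the residues to vary as well. The proof does not use the non-abelian Hodge correspondence of \cite{BiB}. It uses holomorphic forms on spectral curves to show that $P$ has no critical points at infinity.

Say that a pole $p$ \emph{has full flags} if $m_i=1$ whenever $p_i=p$.

\begin{theorem}[Theorem \ref{thm:purity}]\label{intro:purity}
Let $\xi$ be generic and let the weights be off the walls. Assume one of the following.
\begin{enumerate}
\item[(a)] Every pole of order at least two has full flags.
\item[(b)] $C=\PP^1$, there are at most two poles, and the condition in {\rm(a)} fails for exactly one of them.
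\end{enumerate}
Then $H^*(\Hx,\Z)$ is torsion-free and generated by the tautological classes, and the mixed Hodge structure on $H^*(\Hx,\Q)$ is pure.
\end{theorem}

The conjecture of Lee and Lee concerns a single pole. Theorem \ref{intro:purity} proves it for full flags, in every genus, rank and pole order, and for all flag types when $g=0$. We do not settle it for the remaining flag types in positive genus; see Remark \ref{rem:open}.

In the proof, Theorem \ref{intro:bundle} lets us replace $\Hx$ by a fibre of a semi-projective family, to which the method of Hausel--Rodriguez Villegas \cite{HRV} applies. The $\C^*$-action used in case (b) comes from the study of homogeneous polar parts on $\PP^1$ \cite{FN,BBMY}. Related purity results for quivers with multiplicities are proved in \cite{HJV}.

\subsection{Outline}
Section 2 constructs the compactification and deduces Theorem \ref{intro:bundle} from an estimate, which is proved in Appendix \ref{app}. Section 3 proves Theorems \ref{intro:gen} and \ref{intro:purity}.

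\subsection{Notations}
The Hitchin map is
\[
h:\cH\to\mathcal B=\bigoplus_{j=1}^rH^0(C,M^j),\qquad h(E,\Phi)=(b_j)_j,\quad b_j=\tr\Phi^j .
\]
Requiring distinct weights at different poles is no restriction, since adding a constant to all the weights at one pole does not change stability. The condition defining $\cN$ is the residue theorem for $\tr\Phi$. It is written without the factors $m_i$ in \cite{LL}.

\section{Moduli spaces}

\subsection{Irregular parabolic Higgs bundles}
A \emph{chain} is a sequence $A=(A^i)_{i\in\Z}$ of vector bundles on $C$ with $A^{i-1}\subset A^i$ and $A^{i+l}=A^i(D)$. Let $A^+$ be the chain $(A^{i-1}\otimes M)_i$, and let $\sHom(A,A')$ be the sheaf of maps sending $A^i$ to $A'^i$ for all $i$. Put
\[
\chi_\alpha(A)=\chi(A^l)+\sum_{i=1}^l\alpha_i\length(A^i/A^{i-1}).
\]

A $\xi$-parabolic Higgs bundle defines a chain, again denoted by $E$, with $E^i=\ker(E\to E_D/E_D^i)$ for $0\leq i\leq l$. The condition on the Higgs field becomes
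\begin{equation}\label{eq:xi}
(\Phi-\xi_i)E^i\subset E^{i-1}\otimes M,\qquad 1\leq i\leq l.
\end{equation}
Here $\xi_i$ also denotes any local section of $M$ that restricts to $\xi_i$ on $D_i$ and to zero on $D-D_i$. Stability means that $\chi_\alpha(G)/\rk G<\chi_\alpha(E)/r$ for every nonzero proper $\Phi$-invariant subbundle $G$, equipped with the induced chain.

\begin{lem}\label{lem:dual}
Let $E$ be a chain with $E^i/E^{i-1}$ free of rank $m_i$ over $\cO_{D_i}$, and let $A$ be any chain. Then $\sHom(E,A)$ is locally free, and the trace pairing gives isomorphisms
\[
\sHom(E,A^+)^\vee\otimes K_C\cong\sHom(A,E),\qquad \sHom(E,A)^\vee\otimes K_C\cong\sHom(A,E^+).
\]
The same holds in families, compatibly with base change.
\end{lem}

\begin{proof}
Near a pole, a basis adapted to the flag writes $E$ as a sum of rank one chains $L_j$, where $L_j^i=\cO$ for $j\leq i<j+l$. We have $\sHom(L_j,A)=A^j$ and $\sHom(A,L_j)=(A^{j+l-1})^\vee$. The formulas follow from $A^{i+l}\otimes K_C=A^i\otimes M$.
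\end{proof}

\begin{definition}
A \emph{pencil} $\sA=(A_0,A_1,\epsilon,\phi)$ consists of two chains and morphisms of chains $\epsilon:A_0\to A_1$ and $\phi:A_0\to A_1\otimes M$ such that
\[
(\phi-\xi_i\epsilon)A_0^i\subset A_1^{i-1}\otimes M,\qquad1\leq i\leq l.
\]
A morphism of pencils is a pair of morphisms of chains commuting with $\epsilon$ and $\phi$.
\end{definition}

We regard a $\xi$-parabolic Higgs bundle as the pencil $\sB=(E,E,\mathrm{id},\Phi)$. For any pencil $\sA$, consider the complex in degrees $0$ and $1$
\[
\cD(\sB,\sA):\quad\sHom(E,A_0)\longrightarrow\sHom(E,A_1^+),\qquad f\mapsto\phi f-\epsilon f\Phi.
\]
The differential is well defined, since on $E^i$ it equals $(\phi-\xi_i\epsilon)f-\epsilon f(\Phi-\xi_i)$.

\begin{lem}\label{lem:ext}
We have $\HH^0(\cD(\sB,\sA))=\Hom(\sB,\sA)$ and $\HH^2(\cD(\sB,\sA))=\Hom(\sA,\sB)^\vee$.
\end{lem}

\begin{proof}
A morphism $\sB\to\sA$ is a pair $(f,\epsilon f)$ with $\phi f=\epsilon f\Phi$. By Lemma \ref{lem:dual}, the Serre dual complex is $\sHom(A_1,E)\to\sHom(A_0,E^+)$, with differential $f'\mapsto f'\phi-\Phi f'\epsilon$. The global sections of its kernel are the morphisms $(f'\epsilon,f'):\sA\to\sB$.
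\end{proof}

The quasi-projective moduli space $P:\cH\to\cN$ is constructed in \cite[Theorem 2.6]{LL} inside Yokogawa's moduli space \cite{Yo}. The construction is the same for several poles. Universal families exist \'etale locally. They exist globally for primitive data, because scalars act on $\det R\Gamma(E)$ and $\det Q^i$ with weights $d+r(1-g)$ and $m_i$.

The morphism $P$ is smooth, as in \cite[Corollary 2.11]{LL}. Indeed, $\cD(\sB,\sB)$ is the deformation complex. By Lemma \ref{lem:ext} and stability, the trace identifies its $\HH^2$ with $H^1(K_C)$. It sends the obstruction to lifting a deformation of $\xi$ to the sum of the residues, which vanishes. Thus $\Hx$ is smooth of pure even dimension
\begin{equation}\label{eq:dim}
N=2-2\chi(\sHom(E,E)).
\end{equation}

\begin{definition}\label{def:walls}
The weights are \emph{off the walls} if
\[
\frac{d'+\sum n_i\alpha_im_i'}{r'}\neq\frac{d+\sum n_i\alpha_im_i}{r}
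\]
for all integers $d'$, $0<r'<r$ and $0\leq m_i'\leq m_i$ such that $\sum_{p_i=p}m_i'=r'$ at every pole $p$.
\end{definition}

Such weights exist if and only if the data are primitive, and they are then dense. Suppose the data are primitive and there are no strictly semistable objects for a given $\xi$. Then a small perturbation moves the weights off the walls without changing $\Hx$.

\begin{lem}\label{lem:free}
Let $\xi$ be generic. Let $(E,\Phi)$ be a Higgs bundle with a chain that satisfies \eqref{eq:xi}, and suppose that $E^i/E^{i-1}$ is supported at $p_i$ for each $i$. Then $E^i/E^{i-1}$ is free over $\cO_{D_i}$. In particular this applies to the invariant subbundles of a $\xi$-parabolic Higgs bundle.
\end{lem}

\begin{proof}
Only a pole $p$ of order $n\geq2$ needs attention. Trivialize $M$ near $p$. The module $E|_{np}$ is killed by $\prod_{p_i=p}(\Phi-\xi_i)$, and the polynomials $y-\xi_i$ are pairwise comaximal in $\cO_{np}[y]$. So $E|_{np}$ is the direct sum of the kernels of the $\Phi-\xi_i$. These summands are free, and the $i$-th one maps isomorphically onto $E^i/E^{i-1}$.
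\end{proof}

\begin{prop}\label{prop:proper}
If the weights are off the walls, then $(P,h):P^{-1}(\cN^\circ)\to\cN^\circ\times\mathcal B$ is proper.
\end{prop}

\begin{proof}
Consider semistable parabolic Higgs bundles whose flags consist of arbitrary submodules of the given lengths. Their moduli space has a proper Hitchin map \cite[Corollary 5.12]{Yo}. Condition \eqref{eq:xi} is closed. If it holds with $\xi$ generic, then Lemma \ref{lem:free} shows that the flag is free and that invariant subbundles have the numerical types in Definition \ref{def:walls}. Hence the object is stable.
\end{proof}

\subsection{Compactification}
In this subsection $\xi$ and the weights are arbitrary, and $\Hx\neq\emptyset$. Fix a point $q\in C\setminus D$. Let $\varpi:\cP\to\Hx$ be the \'etale locally trivial $\PP^{r-1}$-bundle of lines in $E_q$.

\begin{prop}\label{prop:compact}
There are a smooth projective compactification $Y$ of $\cP$ and a family of pencils $(\sA_y)_{y\in Y}$ that restricts to a universal family on $\cP$ and has the following property. For $\sB\in\Hx$, every nonzero morphism $\sB\to\sA_y$ or $\sA_y\to\sB$ is an isomorphism, and one exists exactly when $y\in\varpi^{-1}(\sB)$.
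\end{prop}

\begin{proof}
\emph{Step 1: stability of pencils.} Let $\mu=\chi_\alpha(E)/r$ be the slope of the objects of $\Hx$, and put $\bar\chi(A)=\chi_\alpha(A)-\mu\rk A$. Up to a multiple of the rank,
\[
\bar\chi(A)=\sum_{i<l}(\alpha_i-\alpha_{i+1})\chi(A^i)+(1+\alpha_l-\alpha_1)\chi(A^l).
\]
All these coefficients are positive, so $\bar\chi$ increases strictly when a chain is enlarged without changing its rank. For a rational number $\tau>0$ put
\[
\sigma(\sA)=\bar\chi(A_0)+\bar\chi(A_1)+\tau(\rk A_0-\rk A_1).
\]
Call a pencil with $\sigma=0$ stable (resp.\ semistable) if $\sigma<0$ (resp.\ $\sigma\leq0$) on its nonzero proper subpencils.

For $\tau\gg0$, every $\sB\in\Hx$ is a stable pencil. Indeed, a subpencil is given by chains $G_0\subset G_1\subset E$. If their ranks agree, their common saturation is $\Phi$-invariant, and $\sigma<0$ by the stability of $\sB$. Otherwise $\sigma\leq2c-\tau$, where $c$ bounds $\bar\chi$ on all subchains of all objects of the bounded family $\Hx$. Fix such a $\tau$.

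Kernels and images of morphisms of pencils are pencils, and $\sigma$ is additive. Hence a nonzero morphism, in either direction, between $\sB$ and a semistable pencil of ranks $(r,r)$ is an isomorphism.

\emph{Step 2: markings.} A \emph{marking} of a pencil is a bundle $A'$ with $A_1^l\subset A'\subset A_1^l(q)$. For a small rational number $\nu>0$ put
\[
\sigma_\nu=\sigma+\nu\Big(\length(A'/A_1^l)-\frac{\rk A_0+\rk A_1}{2r}\Big).
\]
Consider marked pencils with the numerical invariants of $\sB$ and with $\length(A'/A^l_1)=1$. The function $\sigma$ takes values in a discrete subgroup of $\Q$, and the bracket is bounded on subobjects. So for small $\nu$, $\sigma$-stability of the pencil implies $\sigma_\nu$-stability, and $\sigma_\nu$-semistability implies $\sigma$-semistability of the pencil. The bracket does not vanish on any nonzero proper saturated subobject, since the fraction then lies strictly between $0$ and $1$. Therefore every $\sigma_\nu$-semistable object is $\sigma_\nu$-stable.

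\emph{Step 3: the moduli space.} Marked pencils are the $\cO_C$-locally free modules over an order $\Lambda$ on $C$. It is generated by the idempotents attached to the $2l+1$ bundles
\[
(A_v)_v=(A_0^1,\dots,A_0^l,A_1^1,\dots,A_1^l,A')
\]
and by the maps between them that the definitions require to be regular. It is $\cO_C$-coherent, because cycles of inclusions act by functions and no map goes from $A_1$ to $A_0$.

Up to multiples of the two ranks, $\sigma_\nu$ is a combination of the $\chi(A_v)$ with positive rational coefficients. It is therefore a positive multiple of $\chi(\bigoplus A_v\otimes W_v)$, for vector bundles $W_v$ of suitable ranks and degrees. After the corresponding Morita equivalence, $\sigma_\nu$-stability is Simpson's stability for $\Lambda$-modules.

By \cite[Theorem 4.7]{Si}, semistable $\Lambda$-modules with a given Hilbert polynomial have a quasi-projective moduli space, with an \'etale local universal family over the stable locus. Let $\mathcal Y$ be the open and closed part with our numerical invariants. It is projective. To see this, take a family over the generic point of a discrete valuation ring. Any coherent $\Lambda$-invariant extension has a double dual that is a locally free $\Lambda$-module. Langton's procedure \cite[Theorem 2.B.1]{HL}, applied to maximal destabilizing $\Lambda$-submodules, then makes the special fibre semistable.

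All points of $\mathcal Y$ are stable, and scalars act on the line $A'/A_1^l$ with weight one. So $\mathcal Y$ carries a universal family.

\emph{Step 4.} Consider the locus in $\mathcal Y$ where $\epsilon$ is an isomorphism, the quotients of the chain are free of ranks $m_i$ over $\cO_{D_i}$, and the resulting Higgs bundle is stable. It is open. A marking is then a line in $E_q$, so by Steps 1 and 2 this locus is $\cP$. Take for $Y$ a resolution of its closure that is an isomorphism over $\cP$. All the pencils $\sA_y$ are semistable, so the last assertion follows from Step 1.
\end{proof}

\subsection{Variation of the polar part}\label{sec:variation}
We first define an exhaustion function on $\mathcal B$. At each pole $p$ of order $n_p\geq2$, put $k=n_p-1$ and choose a coordinate $z$ centred at $p$. We take the closed discs $|z|\leq1$ to be disjoint and to contain no other pole. Expand
\[
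b_j=\beta_j(z)\Big(\frac{dz}z\Big)^j,\qquad\beta_j=\sum_{a\geq0}b_{j,p,a}\,z^{a-jk}.
\]
Consider the following linear forms $\ell$ on $\mathcal B$, with weights $w(\ell)>0$:
\begin{enumerate}
\item[(i)] for each $j$, the elements of a basis of $H^0(M^j)^\vee$, with weight $j$;
\item[(ii)] the coefficients $b_{j,p,a}$ for $0<a<jk$, with weight $a/k$.
\end{enumerate}
They need not be linearly independent. Put $s(0)=0$, and for $b\neq0$ let $s=s(b)$ be the positive solution of
\begin{equation}\label{eq:s}
\sum_\ell|\ell(b)|^2s^{-2w(\ell)}=1.
\end{equation}
The function $s$ is continuous and proper, and it is smooth away from $0$.

\begin{prop}\label{prop:estimate}
For every compact set $\mathcal K\subset\cN^\circ$ there is an $s_0$ such that, for all $\xi\in\mathcal K$, the function $s\circ h$ on $\Hx$ has no critical value $\geq s_0$.
\end{prop}

The proof is given in Appendix \ref{app}. We combine it with a standard form of Ehresmann's theorem.

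\begin{lem}\label{lem:ehr}
Let $f:X\to S$ be a submersion of manifolds. Let $\rho:X\to[0,\infty)$ be continuous and smooth where it is positive, with $(f,\rho)$ proper. Suppose that over each compact subset of $S$ the critical values of $\rho$ on the fibres of $f$ are bounded. Then $f$ is a locally trivial fibration.
\end{lem}

\begin{proof}
Over a small coordinate ball, $(f,\rho)$ is a submersion where $\rho\geq\rho_0$, for some $\rho_0>0$. By a partition of unity, the coordinate vector fields lift to vector fields that annihilate $\rho$ where $\rho\geq\rho_0+1$. The function $\rho$ is bounded along their integral curves. By properness, their flows exist as long as the flows on the ball do, and they trivialize $f$.
\end{proof}

\begin{theorem}\label{thm:bundle}
If the weights are off the walls, then $P$ is a locally trivial $C^\infty$ fibration over $\cN^\circ$.
\end{theorem}

\begin{proof}
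Apply Lemma \ref{lem:ehr} with $\rho=s\circ h$, using Propositions \ref{prop:proper} and \ref{prop:estimate}.
\end{proof}

\section{Cohomology}

\subsection{Pure cohomology with coefficients}
Let $X$ be a smooth quasi-projective variety with a smooth projective compactification $\bar X$. Let $H^*_\pure(X,R)$ be the image of $H^*(\bar X,R)\to H^*(X,R)$. It does not depend on $\bar X$: two compactifications are dominated by a third, and both pullback and pushforward between them commute with restriction to $X$. For $R=\Q$ it equals $\bigoplus_kW_kH^k(X,\Q)$ \cite{De}.

Morphisms extend to suitable compactifications, so pullback preserves pure classes. Coherent sheaves extend as well. Hence Chern classes of algebraic perfect complexes on $X$ are pure, and so are the K\"unneth components of such classes on $X\times C$.

The next lemma is a version of \cite[Corollary 1.3.3]{HRV} with arbitrary coefficients.

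\begin{lem}\label{lem:semiproj}
Let $X$ be a smooth quasi-projective variety with a $\C^*$-action. Let $(t,h):X\to\C\times V$ be a proper equivariant morphism to a representation with positive weights, and assume that $t$ is smooth. Then, for every $R$, all classes in $H^*(t^{-1}(1),R)$ are pure.
\end{lem}

\begin{proof}
The fixed locus of $X$ is projective, and every point has a limit at $0\in\C^*$. So $X$ has a filtration by closed subsets whose differences are affine bundles $X_a\to F_a$ over the smooth projective fixed components \cite[\S1.2]{HRV}.

Let $\tilde X_a$ be a resolution of the closure of the graph of $X_a\to F_a$ in $\bar X\times F_a$. Pulling back from $F_a$ to $\tilde X_a$ and pushing forward shows that every Borel--Moore class on $X_a$ extends to the closure of $X_a$ in $\bar X$. By induction on the filtration, using the localization sequences, $H_*(\bar X,R)\to H_*^{BM}(X,R)$ is surjective. So $H^*(X,R)$ is pure.

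It remains to show that $t$ is a locally trivial fibration, for then $t^{-1}(1)\hookrightarrow X$ is a homotopy equivalence. Let $\rho$ be the pullback under $h$ of a weighted norm on $V$ as in \eqref{eq:s}, so that $\rho(c\cdot x)=|c|\rho(x)$. On the compact set $\{t=0,\rho=1\}$, the generator of the $\mathbb R_{>0}$-action is tangent to the fibre of $t$ and does not annihilate $\rho$. Hence $\rho$ has no fibrewise critical point on $\{|t|<c_0,\rho=1\}$, for some $c_0>0$. By homogeneity it has none on $\{|t|<c_0\rho^w\}$, where $w$ is the weight of $t$. Now apply Lemma \ref{lem:ehr}.
\end{proof}

\subsection{Generators}\label{sec:gen}
We use two known results. The first is a formula of Markman, which holds with integer coefficients.

\begin{lem}[{\cite[Lemma 4]{Ma1}}]\label{lem:markman}
Let $V_{-1}\xrightarrow{u}V_0\xrightarrow{v}V_1$ be a complex of vector bundles on a smooth variety, with $u$ injective as a map of sheaves. Suppose that $\coker v$ and $\coker u^\vee$ are line bundles on a smooth subvariety $\Gamma$ of even codimension $N\geq2$, and that $V_0-V_{-1}-V_1$ has rank $N-2$. Then $c_N(V_0-V_{-1}-V_1)=[\Gamma]$.
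\end{lem}

The second concerns the stack $\mathfrak{Bun}$ of bundles of rank $r$ and degree $d$ with a flag $E_D^\bullet$ whose quotients are free of ranks $m_i$ over $\cO_{D_i}$. The ring $H^*(\mathfrak{Bun},\Z)$ is free of finite rank in each degree, and it is generated by the classes \eqref{eq:taut}. Without flags this is \cite[Theorem 2.15 and Proposition 2.20]{AB}. Adding the flags amounts to taking flag bundles and then affine bundles, so the general case follows from the Leray--Hirsch theorem.

If the data are not primitive, a universal family need not exist on $\Hx$. The bundles $\cE^{\otimes r}\otimes\det\cE_q^{-1}$ and $(Q^i)^{\otimes r}\otimes\det\cE_q^{-1}$ are nevertheless well defined, since scalars act trivially on them. The K\"unneth components of their Chern characters are the \emph{normalized tautological classes}.

Put $T=\Hx$ if the data are primitive, and $T=\cP$ otherwise. In both cases $T$ carries a universal family $\sB$, which defines a morphism $T\to\mathfrak{Bun}$.

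\begin{prop}\label{prop:diag}
Suppose $N\geq2$. For every $\delta\in H^*_\pure(\cP,R)$, the pullback of $\varpi_*\delta$ to $T$ lies in the image of $H^*(\mathfrak{Bun},R)$.
\end{prop}

\begin{proof}
Take $Y$ and $\sA$ from Proposition \ref{prop:compact}. The subvariety $\Gamma=\cP\times_{\Hx}T\subset Y\times T$ is closed and smooth, of codimension $N$. Form the complex $\cD(\sB,\sA)$ on $Y\times T\times C$. Its derived pushforward to $Y\times T$ is represented by a complex of vector bundles
\[
V_{-1}\xrightarrow{u}V_0\xrightarrow{v}V_1,
\]
compatibly with base change. By Lemma \ref{lem:ext} and Proposition \ref{prop:compact}, its outer cohomology groups vanish at points outside $\Gamma$ and are one-dimensional at points of $\Gamma$. In particular $u$ is injective. By \eqref{eq:dim} and Riemann--Roch, $V_0-V_{-1}-V_1$ has rank $N-2$.

We check the scheme structure of the two cokernels. For any $S\to Y\times T$ we have
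\[
\Hom\big((\coker u^\vee)_S,\cO_S\big)=\Hom(\sB_S,\sA_S).
\]
Near a point of $\Gamma$ write $\coker u^\vee=\cO/I$. Over the subscheme $V(I)$ there is a morphism $\sB\to\sA$ that is nonzero at each point, hence an isomorphism. So $V(I)\subset\Gamma$ as schemes. Conversely, $\sB$ and $\sA$ are locally isomorphic over $\Gamma$, so $\Gamma\subset V(I)$. Thus $\coker u^\vee$ is a line bundle on $\Gamma$. The same argument applies to $\coker v$, using relative duality and $\Hom(\sA_S,\sB_S)$.

Lemma \ref{lem:markman} now gives
\[
[\Gamma]=c_N\Big(R\mathrm{pr}_*\sHom(\cE,A_1^+)-R\mathrm{pr}_*\sHom(\cE,A_0)\Big).
\]
The right side does not involve the Higgs field of $\sB$, so it is pulled back from $Y\times\mathfrak{Bun}$. Since $H^*(\mathfrak{Bun},\Z)$ is free of finite type, the K\"unneth formula gives $[\Gamma]=\sum_j x_j\times x'_j$, with $x_j\in H^*(Y,\Z)$ and with $x_j'$ pulled back from $H^*(\mathfrak{Bun},\Z)$.

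Extend $\delta$ to a class $\bar\delta\in H^*(Y,R)$, and push $\bar\delta\cup[\Gamma]$ forward to $T$. By base change the result is the pullback of $\varpi_*\delta$. It also equals $\sum_j\pm\big(\int_Y\bar\delta x_j\big)x_j'$.
\end{proof}

\begin{theorem}\label{thm:gen}
Let $\xi\in\cN$ and the weights be arbitrary. For primitive data, the tautological classes generate $H^*_\pure(\Hx,R)$ for every $R$. For arbitrary data, the normalized tautological classes generate $H^*_\pure(\Hx,\Q)$. The variety $\Hx$ is empty or irreducible.
\end{theorem}

\begin{proof}
The proposed generators are pure by \S3.1. If $N=0$, then $\chi(\cD(\sB,\sB'))=2$ for any two points $\sB,\sB'$. Lemma \ref{lem:ext} then gives $\sB\cong\sB'$, so $\Hx$ has at most one point. Assume $N\geq2$, and let $\gamma$ be a pure class on $\Hx$.

For primitive data we have $\cP=\PP(\cE_q)$. Let $\kappa$ be its hyperplane class. Then $\delta=\varpi^*\gamma\cdot\kappa^{r-1}$ is pure and $\varpi_*\delta=\gamma$. So $\gamma$ is a polynomial in the tautological classes, by Proposition \ref{prop:diag}.

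For non-primitive data, normalize the universal family on $\cP$ so that the marked line is trivial. Then $\kappa=c_1(\cE_q)/r$ restricts to the hyperplane class on the fibres of $\varpi$. The same choice of $\delta$ shows that $\varpi^*\gamma$ is a rational polynomial in the tautological classes of $\cP$.

Let $\mathcal T\subset H^*(\Hx,\Q)$ be the subring generated by the normalized classes. Taking $r$-th roots, we see that the K\"unneth components of $\ch(\cE)e^{-\kappa}$ and $\ch(Q^i)e^{-\kappa}$ lie in $\varpi^*\mathcal T$. Hence $\varpi^*\gamma\in\varpi^*\mathcal T[\kappa]$. The equation $c_r(\cE_q)=0$ is monic of degree $r$ in $\kappa$, with coefficients in $\varpi^*\mathcal T$. Since $1,\kappa,\dots,\kappa^{r-1}$ is a basis of $H^*(\cP,\Q)$ over $H^*(\Hx,\Q)$, we conclude that $\gamma\in\mathcal T$.

Finally, $H^0(\Hx,\Q)$ is pure and the generators of degree zero are constants. So the smooth variety $\Hx$ is connected.
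\end{proof}

\subsection{Purity}

\begin{theorem}\label{thm:purity}
Under the assumptions of Theorem \ref{intro:purity}, the ring $H^*(\Hx,\Z)$ is torsion-free and generated by the tautological classes, and $H^*(\Hx,\Q)$ is pure.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to one polar part.} The data are primitive, so there is a universal family over $\cH$. The space $\cN^\circ$ is connected. By Theorem \ref{thm:bundle}, any two fibres over $\cN^\circ$ have isomorphic cohomology rings, by an isomorphism that matches the tautological classes.

It is therefore enough to find one $\xi\in\cN^\circ$ for which $H^*(\Hx,R)$ is pure for all $R$. Indeed, Theorem \ref{thm:gen} then shows that the tautological classes generate $H^*(\Hx,R)$ for this $\xi$, hence for every generic $\xi$. Taking $R=\Q$ gives purity. Taking $R=\Z/\ell$ shows that reduction modulo each prime $\ell$ is surjective on cohomology, so there is no $\ell$-torsion.

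\emph{Step 2: the choice of $\xi$.} Let $S$ be the set of poles of order at least two that have full flags. In case (b), denote the exceptional pole by $o$ and put $k=n_o-1$. Choose a coordinate $z$ on $\PP^1$ with $o$ at $0$ and the other pole, if there is one, at $\infty$. Take $\xi_i=\lambda_iz^{-k}\,dz/z$ at $o$, with distinct $\lambda_i$.

In both cases, choose distinct leading coefficients $\lambda_i$ at the points of $S$. Take all residues to be zero, except at one point of $S$ when $S\neq\emptyset$. There we choose $r$ residues with sum zero, such that no nonempty proper subset has sum zero.

If $S\neq\emptyset$, the residue theorem and Lemma \ref{lem:free} show that no $\xi$-parabolic Higgs bundle has a nonzero proper invariant subbundle. So $\Hx$ does not depend on the weights. We may therefore assume that they are off the walls and satisfy $n_i\alpha_i<1$ whenever $p_i\in S$.

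\emph{Step 3: a semi-projective family.} Let $X$ be the moduli space of the following data:
\begin{itemize}
\item a number $t\in\C$ and a Higgs bundle $\Phi:E\to E\otimes M$ of rank $r$ and degree $d$;
\item at each pole outside $S$, a flag satisfying the same conditions as in $\Hx$;
\item at each $p\in S$, a full flag in the \emph{fibre} $E_p$ that is preserved by $\Phi_p$, with eigenvalues $t\lambda_i$ and with weights $n_i\alpha_i$.
\end{itemize}
We require stability. The numerical walls are those of Definition \ref{def:walls}. So the proof of Proposition \ref{prop:proper} shows that $(t,h):X\to\C\times\mathcal B$ is proper.

The map $t$ is smooth. If $S=\emptyset$, then $X=\Hx\times\C$. Otherwise, the obstructions to lifting a deformation of $t$ lie in $\HH^2$ of the deformation complex. Apply Lemma \ref{lem:dual} to the divisor carrying the new flags, which is $D-\sum_{p\in S}(n_p-1)p$. It shows that this $\HH^2$ is dual to the space of endomorphisms of the parabolic Higgs bundle that vanish along $\sum_{p\in S}(n_p-1)p$. That space is zero by stability.

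In case (a), let $c\in\C^*$ act by $(t,\Phi)\mapsto(ct,c\Phi)$. The weights on $\C\times\mathcal B$ are positive.

In case (b), let $c$ act by pulling back along $z\mapsto cz$ and multiplying $\Phi$ by $c^k$. This preserves the conditions at $o$ and at a simple pole. If $\infty\in S$, we give $t$ the weight $k+n_\infty-1$; otherwise we give it any positive weight. The coefficients $b_{j,o,a}$ are linear coordinates on $\mathcal B$ of weight $a$, and those with $a=0$ are constant on $X$. Let $V$ be the representation with the remaining coordinates.

In both cases Lemma \ref{lem:semiproj} applies, so $H^*(t^{-1}(1),R)$ is pure for all $R$.

\emph{Step 4: comparison.} Let $\cN'\subset\cN^\circ$ be the affine space of polar parts that differ from $\xi$ only in the non-leading coefficients at points of $S$. Restricting the flags at $S$ to the fibres gives an isomorphism
\[
P^{-1}(\cN')\xrightarrow{\ \sim\ }t^{-1}(1).
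\]
Indeed, for $t=1$ and $p\in S$ the endomorphism $\Phi_p$ has $r$ distinct eigenvalues. By Hensel's lemma, $E|_{n_pp}$ splits uniquely into rank one eigenmodules, also in families. This recovers the flag and the polar part, and the polar part lies in $\cN$ by the residue theorem. The two notions of slope agree by Lemma \ref{lem:free}.

By Theorem \ref{thm:bundle}, $P^{-1}(\cN')$ is a fibre bundle over a contractible base. So the algebraic inclusion $\Hx\hookrightarrow t^{-1}(1)$ is a homotopy equivalence, and $H^*(\Hx,R)$ is pure for all $R$.
\end{proof}

\begin{rem}\label{rem:open}
Consider a single pole of order at least two, with weights off the walls. If $l=1$, subtracting a meromorphic $1$-form identifies $\Hx$ with the ordinary moduli space of Higgs bundles, whose cohomology is pure. The cases of the conjecture not proved here are therefore those with $g\geq1$, $l\geq2$ and some $m_i\geq2$. In these cases Step 4 fails: fixing the leading term allows the lower terms to be arbitrary matrices on each block, whereas in $\Hx$ they are scalar. Theorems \ref{thm:bundle} and \ref{thm:gen} still show that purity is equivalent to tautological generation, and that it holds for all generic $\xi$ if it holds for one.
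\end{rem}

\appendix
\section{Proof of Proposition \ref{prop:estimate}}\label{app}

Fix a point $\sB=(E,\Phi)$ of $\Hx$. Let $\pi:\Sigma\to C$ be the normalization of its reduced spectral curve. It may be disconnected. Let $\theta$ be the tautological meromorphic $1$-form on $\Sigma$, and let $e$ be the locally constant function giving the multiplicity of the eigenvalue. Writing $\Tr$ for the sum over the sheets of $\pi$, we have $b_j=\Tr(e\,\theta^j)$.

The first lemma is an infinitesimal form of the $\delta$-regularity of the Hitchin fibration; compare \cite{Ng}.

\begin{lem}\label{lem:tangent}
For every holomorphic $1$-form $\omega$ on $\Sigma$, there is a tangent vector to $\Hx$ at $\sB$ whose image under $dh$ is given by $\dot b_j=j\Tr(e\,\theta^{j-1}\omega)$.
\end{lem}

\begin{proof}
Let $\mathcal J$ and $\mathcal Q$ be the kernel and cokernel of the differential of $\cD(\sB,\sB)$. Since $C$ is a curve, the tangent space $\HH^1(\cD(\sB,\sB))$ surjects onto $H^0(\mathcal Q)$. By Lemma \ref{lem:dual}, the trace pairing gives a surjection $\mathcal Q\to\mathcal J^\vee\otimes K_C$ with torsion kernel, which is therefore surjective on global sections.

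Thus every homomorphism $\Psi:\mathcal J\to K_C$ has the form $f\mapsto\tr(f\dot\Phi)$, where $\dot\Phi$ denotes the local variations of $\Phi$ along some tangent vector. For that vector we have $\dot b_j=j\Psi(\Phi^{j-1})$.

Let $f$ be a local section of $\mathcal J$. At a general point of $\Sigma$, let $\tau_f$ be the trace of $f$ on the corresponding generalized eigenspace of $\Phi$. This function is holomorphic off a finite set. It is locally bounded, being a sum of eigenvalues of the holomorphic matrix $f$, so it extends holomorphically. Take $\Psi(f)=\Tr(\tau_f\omega)$, and note that $\tau_{\Phi^{j-1}}=e\,\theta^{j-1}$.
\end{proof}

For a region $U\subset C$ with a coordinate $\zeta$, and a form $\omega$ of type $(1,0)$ on $\pi^{-1}(U)$, put
\[
\|\omega\|_{U}=\int_U\ \sum_{\text{sheets}}\Big|\frac{\omega}{d\zeta}\Big|\ d\mathrm{Area}(\zeta).
\]
The next bound is uniform as $\Sigma$ degenerates. Its proof uses the level-set argument familiar from elliptic equations with measure data \cite{BG}.

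\begin{lem}\label{lem:residue}
Prescribe residues at finitely many points of $\pi^{-1}(D)$, with sum zero on each component of $\Sigma$. Let $F$ be the sum of their absolute values. There is a meromorphic form $\vartheta$ with simple poles and these residues such that
\[
\|\vartheta\|_\Delta\leq c_rF
\]
for every coordinate disc $\Delta=\{|\zeta|<1\}$ whose closure avoids $D$. The constant $c_r$ depends only on $r$.
\end{lem}

\begin{proof}
By linearity we may assume that the residues are real and that $F=1$. Take $\vartheta=2\partial G$, where $G$ is a real harmonic function with the corresponding logarithmic singularities. By Stokes' theorem, the flux of $G$ through each regular level set is at most $2\pi$. The coarea formula gives
\begin{equation}\label{eq:coarea}
\int_\Sigma\varphi(G)\,|dG|^2\leq2\pi\int_{\mathbb R}\varphi\qquad\text{for measurable }\varphi\geq0.
\end{equation}

Arrange the values of $G$ on the fibres over $\Delta$ in increasing order. This gives at most $r$ continuous functions in $W^{1,2}(\Delta)$, and $\|\vartheta\|_\Delta$ is the sum of the $L^1$ norms of their gradients. Let $v$ be one of them, let $v_0$ be a median of $v$, and put
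\[
\varphi_\pm=\big(1+\max(\pm(v-v_0),0)\big)^{1/3}.
\]
By \eqref{eq:coarea} and the conformal invariance of the Dirichlet integral,
\[
\int_\Delta|\nabla\varphi_\pm|^2\leq\frac{2\pi}9\int_0^\infty(1+x)^{-4/3}dx=\frac{2\pi}3 .
\]
Each $\varphi_\pm$ equals $1$ on at least half of $\Delta$. So the Poincar\'e--Sobolev inequality bounds $\|\varphi_\pm\|_{L^4}$ by an absolute constant. Since $|\nabla v|=3\varphi_+^2|\nabla\varphi_+|+3\varphi_-^2|\nabla\varphi_-|$, the Cauchy--Schwarz inequality bounds $\|\nabla v\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
Let $\xi\in\mathcal K$, put $b=h(\sB)$, and suppose that $s=s(b)$ is large. All implied constants depend only on $\mathcal K$ and the fixed data. By \eqref{eq:s} we have $|\ell(b)|\leq s^{w(\ell)}$ for all $\ell$. We will construct a tangent vector to $\Hx$ whose image $\dot b$ satisfies
\begin{equation}\label{eq:goal}
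\ell(\dot b)=w(\ell)\,\ell(b)+o(s^{w(\ell)})\qquad\text{for all }\ell,
\end{equation}
uniformly as $s\to\infty$. This suffices, because differentiating \eqref{eq:s} then gives $ds(\dot b)=s(1+o(1))\neq0$.

\emph{Step 1: the size of the eigenvalues.} The forms (i) give $b_j=O(s^j)$. Hence $\theta=O(s)$ over any fixed compact subset of $C\setminus D$.

At a pole $p$ of order $k+1\geq2$, write $\theta=u\,dz/z$ and put $\delta=s^{-1/k}$. For $0<a<jk$ we have
\[
|b_{j,p,a}z^{a-jk}|\leq s^{a/k}\big(|z|^{-k}\big)^{j-a/k}\leq(s+|z|^{-k})^j .
\]
The coefficient $b_{j,p,0}=\sum_{p_i=p}m_i\lambda_i^j$ is bounded, where $\lambda_i$ is the leading coefficient of $\xi_i$. The sum of the terms of $\beta_j$ with $a\geq jk$ depends linearly on $b_j$, so it is $O(s^j)$ on $|z|\leq1$. Since the $\beta_j$ are the power sums of the values of $u$, we obtain
\begin{equation}\label{eq:u}
u=O(s+|z|^{-k})\qquad\text{on }|z|\leq1 .
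\end{equation}

\emph{Step 2: the polar parts.} The same bounds give $z^{jk}\beta_j=b_{j,p,0}+O(|z|/\delta)$ for $|z|\leq\delta$. The $\lambda_i$ are distinct, uniformly on $\mathcal K$. So there is a constant $0<c<1/2$ such that $\pi^{-1}\{|z|<c\delta\}$ is a disjoint union of open sets $\Sigma_i$, with $z^ku$ close to $\lambda_i$ on $\Sigma_i$.

Write $\xi_i=x_i\,dz/z$ with $x_i=\sum_{a=0}^kx_{i,a}z^{-a}$. By \eqref{eq:xi},
\[
\prod_{p_i=p}(z^ku-z^kx_i)=O(z^{k+1})\qquad\text{as }z\to0 .
\]
On $\Sigma_i$ all the factors except the $i$-th are units near $z=0$, so $u-x_i$ is divisible by $z$. Therefore, on $\Sigma_i$,
\begin{equation}\label{eq:polar}
\theta+\frac{du}k=x_{i,0}\frac{dz}z+df_i+(\text{holomorphic}),\qquad
f_i=\sum_{0<a<k}\Big(\frac1k-\frac1a\Big)x_{i,a}z^{-a}.
\end{equation}
The term of highest order has cancelled. Consequently $f_i=O(\delta^{1-k})=O(s\delta)$ where $|z|$ is comparable to $\delta$. Let $f$ be the function equal to $f_i$ on $\Sigma_i$.

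\emph{Step 3: a holomorphic form.} Choose two cutoff functions at each pole of order at least two. The first, $\psi$, is a fixed smooth function of $\log|z|/\log\delta$. It equals $1$ for $|z|\leq\delta$ and has compact support in $|z|<1$, so that $\int|d\psi|^2=O(1/\log s)$. The second, $\psi_1$, is a fixed smooth function of $|z|/\delta$. It equals $1$ near $0$ and has compact support in $|z|<c\delta$. Put
\[
\eta=\theta+\sum_p d\Big(\frac{\psi u}k-\psi_1f\Big).
\]
This is a closed form, smooth away from $\pi^{-1}(D)$. Near $\pi^{-1}(D)$ it is meromorphic with at most simple poles, by \eqref{eq:polar}. Each of its residues is some $\res\xi_i$ multiplied by a ramification index, so the residues are $O(1)$. By \eqref{eq:u} and Step 2,
\[
\|\eta^{0,1}\|_{L^2(\Sigma)}=O\Big(\frac s{\sqrt{\log s}}+\sum_p s\delta\Big)=o(s).
\]

By Hodge theory on $\Sigma$, there is an orthogonal decomposition $\eta^{0,1}=\bar\partial v+\bar\omega_0$, with $v$ smooth and $\omega_0$ holomorphic. Stokes' theorem gives $\|\partial v\|_{L^2}=\|\bar\partial v\|_{L^2}=o(s)$. The form $\eta^{1,0}-\partial v=\eta-dv-\bar\omega_0$ is closed and of type $(1,0)$. It is therefore meromorphic, with simple poles and the same residues as $\eta$. Let $\vartheta$ be the form given by Lemma \ref{lem:residue} for these residues. Then
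\[
\omega=\eta^{1,0}-\partial v-\vartheta
\]
is holomorphic on $\Sigma$. Let $\dot b$ be the vector that Lemma \ref{lem:tangent} associates with $\omega$.

\emph{Step 4: verification of \eqref{eq:goal}.} Fix a coordinate disc $U$ whose closure avoids $D$ and the discs $|z|\leq1$. Over $U$ we have $\eta=\theta$. So the Cauchy--Schwarz inequality and Lemma \ref{lem:residue} give $\|\omega-\theta\|_U=o(s)$. By Step 1, the section
\[
\dot b_j-jb_j=j\Tr\big(e\,\theta^{j-1}(\omega-\theta)\big)
\]
has $L^1$ norm $o(s^j)$ on $U$. This is a norm on the finite-dimensional space $H^0(M^j)$, so \eqref{eq:goal} holds for the forms (i).

Next consider the annulus $U_p=\{1/2<|\zeta|<1\}$, in the coordinate $\zeta=z/\delta$. There $\eta=\theta+du/k$ and $u=O(s)$. The annulus is covered by a fixed number of discs to which Lemma \ref{lem:residue} applies, and $L^2$ norms of $1$-forms are conformally invariant. Hence $\|\omega-\theta-du/k\|_{U_p}=o(s)$. It follows that the holomorphic function
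\[
\dot\beta_j-j\beta_j-\frac zk\frac{d\beta_j}{dz}
=\sum_{a\geq0}\Big(\dot b_{j,p,a}-\frac ak\,b_{j,p,a}\Big)\delta^{a-jk}\zeta^{a-jk}
\]
has $L^1$ norm $o(s^j)$ on $U_p$. By Cauchy's formula, for $0<a<jk$,
\[
\dot b_{j,p,a}-\frac ak\,b_{j,p,a}=o(s^j\delta^{jk-a})=o(s^{a/k}).
\]
This is \eqref{eq:goal} for the forms (ii).
\end{proof}

\end{document}
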